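\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\weaks}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\TV}{TotVar}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[The local limit of nonlocal traffic models]{The local limit of nonlocal traffic models:\\ a short proof through a Kato inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
In nonlocal traffic models the speed depends on a weighted average of the density ahead. Colombo, Crippa, Marconi and Spinolo proved that, for convex weights concentrating at scale $\ee$, this average converges to the entropy admissible solution of the local model, and they bounded the $L^1$ error by a multiple of $\ee+\sqrt{\ee t}$. We give a short proof under the same assumptions. The main observation is that the space derivative of the average, and the difference between the average and a constant, solve linear equations of the same form. One elementary inequality for these equations yields both the total variation bound and the entropy condition. Neither regularization of the data nor compactness is needed.
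\end{quote}

\section{Introduction}
We study the behavior as $\ee\to0^+$ of the solutions $u_\ee:\R_+\times\R\to\R$ of the nonlocal problems
\begin{equation}\label{e:nlc}
\begin{cases}
\partial_t u_\ee+\partial_x[V(w_\ee)u_\ee]=0\\
u_\ee(0,\cdot)=u_0,
\end{cases}
\qquad w_\ee:=u_\ee\ast\eta_\ee,\qquad \eta_\ee(x):=\frac1\ee\,\eta\Big(\frac x\ee\Big),
\end{equation}
where the convolution acts on the space variable. The expected limit is the entropy admissible solution, in the sense of Kru\v{z}kov~\cite{Kruzkov}, of
\begin{equation}\label{e:cl}
\begin{cases}
\partial_t u+\partial_x[V(u)u]=0\\
u(0,\cdot)=u_0.
\end{cases}
\end{equation}
In traffic models $u_\ee$ is a normalized density of vehicles, and $V$ is a speed that decreases as the road fills up. Accordingly, we assume
\begin{equation}\label{e:data}
u_0\in L^\infty(\R),\quad 0\le u_0\le1,\qquad V\in\mathrm{Lip}(\R),\quad V'\le0\ \text{on }[0,1].
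\end{equation}
Drivers react to what lies ahead, and more strongly to what is near, so that
\begin{equation}\label{e:eta}
\eta\in L^1\cap L^\infty(\R),\quad \eta\ge0,\quad \int_\R\eta=1,\quad \operatorname{supp}\eta\subseteq\R_-,\quad \eta\ \text{non-decreasing on }\R_-.
\end{equation}
Some of the results also require
\begin{equation}\label{e:convex}
\eta\ \text{convex on }\R_-,\qquad \TV u_0<+\infty.
\end{equation}

For general nonlocal conservation laws the local limit can fail~\cite{CCS}. In the traffic setting it was proved for monotone data by Keimer and Pflug~\cite{KP19}, and for one-sided Lipschitz data away from vacuum in~\cite{CCMS21}. The exponential kernel was treated by Bressan and Shen~\cite{BS1,BS2} and by Coclite, Coron, De Nitti, Keimer and Pflug~\cite{CCDKP}, who had the idea of estimating the total variation of $w_\ee$ instead of that of $u_\ee$. Colombo, Crippa, Marconi and Spinolo~\cite{CCMS} then covered all convex kernels. Our purpose is to give a simpler proof of their convergence theorem and of the two results that accompany it, namely Theorems 1.1--1.3 of~\cite{CCMS}. The first is a total variation bound.

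\begin{theorem}\label{t:tv}
Under \eqref{e:data}, \eqref{e:eta} and \eqref{e:convex},
\begin{equation}\label{e:tv}
\TV w_\ee(t,\cdot)\le\TV w_\ee(0,\cdot)\le\TV u_0\qquad\text{for all }\ee>0,\ t\ge0.
\end{equation}
\end{theorem}

Without convexity the first inequality can fail, by a counter-example~\cite[Theorem 1.4]{CCMS} that we do not revisit. The second result identifies strong limits, and does not use \eqref{e:convex}.

\begin{theorem}\label{t:entropy}
Under \eqref{e:data} and \eqref{e:eta}, suppose that $w_{\ee_k}\to u$ in $L^1_{\mathrm{loc}}(\R_+\times\R)$ along a sequence $\ee_k\to0^+$. Then $u$ is the entropy admissible solution of \eqref{e:cl}.
\end{theorem}

The convergence theorem reads as follows.

\begin{theorem}\label{t:conv}
Under \eqref{e:data}, \eqref{e:eta} and \eqref{e:convex}, as $\ee\to0^+$ we have
\begin{equation}\label{e:conv}
w_\ee\to u\ \text{ in }L^1_{\mathrm{loc}}(\R_+\times\R),\qquad u_\ee\weaks u\ \text{ in }L^\infty(\R_+\times\R),
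\end{equation}
where $u$ is the entropy admissible solution of \eqref{e:cl}. If in addition $C_\eta:=\int_\R|\xi|\eta(\xi)\,d\xi$ is finite, and $L$ is the Lipschitz constant of $V$ on $[0,1]$, then
\begin{equation}\label{e:rate}
\|w_\ee(t,\cdot)-u(t,\cdot)\|_{L^1(\R)}\le\Big[C_\eta\,\ee+\sqrt{8LC_\eta\,\ee t}\Big]\TV u_0\qquad\text{for all }\ee>0,\ t\ge0.
\end{equation}
\end{theorem}

In~\cite{CCMS}, Theorems~\ref{t:tv} and~\ref{t:entropy} come from two separate computations. The first involves $\eta''$. It therefore requires smoothing $\eta$ and $u_0$, and a stability argument to remove the smoothing. The second expands the production of a $C^2$ entropy into a signed term and three remainders. Convergence then follows by compactness, and the rate by estimating the remainders again and applying Kuznetsov's method~\cite{Kuznetsov}. A second proof of \eqref{e:tv}, which its authors describe as longer than the first, is given in~\cite{CCMS23}. Other routes to the limit have been found since. Coclite, De Nitti and Huang~\cite{CDH} use compensated compactness, for fluxes that are not affine on any interval. Keimer and Pflug~\cite{KP26} obtain weak$^\ast$ convergence through Hamilton--Jacobi equations. Their convergence theorems need no total variation bound, but do not contain \eqref{e:rate}.

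Our proof rests on the observation that both $p=\partial_xw_\ee$ and $p=w_\ee-c$, with $c\in[0,1]$, solve a linear equation of the form
\[
\partial_tp+\partial_x\Big[a\,p-\int_x^{+\infty}K(t,x,y)\,p(t,y)\,dy\Big]=0,\qquad K\ge0\ \text{ non-decreasing in }x.
\]
For $\partial_xw_\ee$ the monotonicity of $K$ comes from that of $\eta'$, and for $w_\ee-c$ from that of $\eta$. Lemma~\ref{l:kato} states that $|p|$ is a subsolution of the same equation. In the first case this gives the total variation bound. In the second it gives an entropy inequality with no remainder. A single weighted estimate then yields \eqref{e:conv} and \eqref{e:rate} together. From the literature we only use the basic well-posedness theory of \eqref{e:nlc} and \eqref{e:cl}, recalled in Proposition~\ref{p:known}.

Several ingredients are borrowed. Lemma~\ref{l:kato} is modeled on Kato's inequality~\cite{Kato}, and its second step is an elementary case of DiPerna--Lions renormalization~\cite{DL}. Entropy inequalities for a filtered variable were used for a different, Lagrangian, model by Coclite, Karlsen and Risebro~\cite{CKR}. Identity \eqref{e:material} is also the starting point in~\cite{CCMS}. The entropy inequality \eqref{e:ent} is due in substance to De Nitti and Huang~\cite{DH}, who prove its discrete counterpart for a Godunov-type scheme and give a version for smooth entropies; see also~\cite[Proposition 3.1]{CDH}. Finally, \S\ref{s:conv} is a version of Kuznetsov's argument, see also~\cite{BP}. What we add is the common linear structure, which replaces both computations of~\cite{CCMS} and applies directly to nonsmooth data.

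\subsection*{Paper outline}
Section~\ref{s:prel} contains the background material and the Kato inequality. Theorems~\ref{t:tv}, \ref{t:entropy} and~\ref{t:conv} are proved in \S\ref{s:tv}, \S\ref{s:entropy} and \S\ref{s:conv}.

\subsection*{Notation}
\begin{itemize}
\item $\R_-:=\,]-\infty,0]$ and $\R_+:=[0,+\infty[$;
\item $p^\pm:=\max\{\pm p,0\}$, and $\sign 0:=0$;
\item $L$: the Lipschitz constant of $V$ on $[0,1]$, and $M:=L+\max_{[0,1]}|V|$;
\item $\chi_\theta(x):=e^{-\theta|x|}$ for $\theta>0$, so that $|\chi_\theta'|=\theta\chi_\theta$ and $\int_\R\chi_\theta=2/\theta$.
\end{itemize}
We omit the time variable when it is fixed.

\section{Preliminary results}\label{s:prel}
\subsection{Known facts}
For bounded functions $p,F,h,p_0$, we say that $\partial_tp+\partial_xF\le h$ \emph{with datum} $p_0$ if
\[
\iint_{\R_+\times\R}[p\,\partial_t\phi+F\,\partial_x\phi+h\phi]\,dx\,dt+\int_\R p_0\,\phi(0,\cdot)\,dx\ge0
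\]
for every smooth (equivalently, Lipschitz) $\phi\ge0$ with compact support in $\R_+\times\R$. Equations are understood in the same way. When $h=0$, a cut-off in time gives, for every non-negative $\varphi\in W^{1,1}(\R)$,
\begin{equation}\label{e:int}
\int_\R\varphi\,p(t_2,\cdot)\,dx-\int_\R\varphi\,p(t_1,\cdot)\,dx\le\int_{t_1}^{t_2}\!\!\int_\R\varphi'F\,dx\,dt.
\end{equation}
This holds for $t_1=0$, with $p(0,\cdot)=p_0$, and a.e.\ $t_2$. It holds for all $0\le t_1<t_2$ if $p\in C^0(\R_+,L^1_{\mathrm{loc}}(\R))$.

Kru\v{z}kov's flux is $q(r,c):=\sign(r-c)[rV(r)-cV(c)]$. On $[0,1]^2$ it is symmetric and Lipschitz continuous and, as $V$ is non-increasing, it satisfies
\begin{equation}\label{e:q}
q(r,c)=V(c)|r-c|-r\,|V(r)-V(c)|,\qquad |q(r,c)|\le M|r-c|.
\end{equation}
A function $u$ with values in $[0,1]$ is an entropy admissible solution of \eqref{e:cl} if
\begin{equation}\label{e:kruzkov}
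\partial_t|u-c|+\partial_xq(u,c)\le0\quad\text{with datum }|u_0-c|
\end{equation}
for every $c\in\R$. It is enough to check $c\in[0,1]$: the cases $c=0,1$ say that $u$ is a distributional solution, and this gives \eqref{e:kruzkov} for $c\notin[0,1]$.

\begin{proposition}\label{p:known}
Assume \eqref{e:data} and \eqref{e:eta}.
\begin{itemize}
\item[i)] Problem \eqref{e:nlc} has a unique bounded distributional solution $u_\ee\in C^0(\R_+,L^1_{\mathrm{loc}}(\R))$, and $0\le u_\ee\le1$.
\item[ii)] Problem \eqref{e:cl} has a unique entropy admissible solution $u$. It takes values in $[0,1]$, belongs to $C^0(\R_+,L^1_{\mathrm{loc}}(\R))$, and satisfies $\TV u(t,\cdot)\le\TV u_0$ for all $t$.
\end{itemize}
\end{proposition}

For i) see \cite[Corollary 2.1]{CDKP}, which builds on~\cite{BG,KP17}. For ii) see~\cite{Kruzkov} and \cite[Chapter 6]{Bressan}.

By i) we have $0\le w_\ee\le1$. Convolving \eqref{e:nlc} with $\eta_\ee$ gives
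\begin{equation}\label{e:w}
\partial_tw_\ee+\partial_x\big[(u_\ee V(w_\ee))\ast\eta_\ee\big]=0\quad\text{with datum }u_0\ast\eta_\ee.
\end{equation}
Since $\eta_\ee$ has bounded variation, convolution with $\eta_\ee$ maps $L^\infty(\R)$ continuously into $W^{1,\infty}(\R)$. Hence $\partial_xw_\ee$ and $\partial_tw_\ee$ are bounded, and $w_\ee\in\mathrm{Lip}(\R_+\times\R)$ for each $\ee>0$.

\subsection{A Kato inequality}
\begin{lemma}\label{l:kato}
Let $\eta$ satisfy \eqref{e:eta}, let $\ee>0$, and let $a\in\mathrm{Lip}(\R_+\times\R)$ be bounded. Let $K(t,x,y)$, defined for $x<y$, be a Borel function such that, for all $t$ and $y$,
\begin{equation}\label{e:K}
K(t,\cdot,y)\ \text{ and }\ L\eta_\ee(\cdot-y)-K(t,\cdot,y)\ \text{ are non-negative and non-decreasing on }]-\infty,y[.
\end{equation}
Set $\K g(t,x):=\int_x^{+\infty}K(t,x,y)g(t,y)\,dy$. If $p$ and $p_0$ are bounded and
\begin{equation}\label{e:lin}
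\partial_tp+\partial_x[ap-\K p]=0\quad\text{with datum }p_0,
\end{equation}
then
\begin{equation}\label{e:sub}
\partial_t|p|+\partial_x\big[a|p|-\K|p|\big]\le0\quad\text{with datum }|p_0|.
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1:} the nonlocal term. Let $g\ge0$ be bounded and put $\lambda:=L\|\eta_\ee\|_{L^\infty}$. For $x<x'$,
\[
\K g(x')-\K g(x)=\int_{x'}^{+\infty}[K(x',y)-K(x,y)]\,g(y)\,dy-\int_x^{x'}K(x,y)\,g(y)\,dy.
\]
By \eqref{e:K}, the bracket lies between $0$ and $L[\eta_\ee(x'-y)-\eta_\ee(x-y)]$. So the first integral lies between $0$ and $\lambda\|g\|_{L^\infty}(x'-x)$, while the second lies between $0$ and $\lambda\int_x^{x'}g$. Thus $\K g$ is Lipschitz continuous in $x$, uniformly in $t$, and $\partial_x\K g\ge-\lambda g$ a.e. We apply this to $g=p^\pm$. It follows that $h:=\partial_x\K p$ is bounded and, with $s:=\sign p$,
\begin{equation}\label{e:sign}
\partial_x\K|p|-sh=(1-s)\,\partial_x\K p^++(1+s)\,\partial_x\K p^-\ge-\lambda\big[(1-s)p^++(1+s)p^-\big]=0.
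\end{equation}

\noindent{\sc Step 2:} the transport term. Let $X$ solve $\partial_tX=a(t,X)$, $X(0,\xi)=\xi$. The map $(t,\xi)\mapsto(t,X(t,\xi))$ is a bi-Lipschitz bijection of each strip $[0,T]\times\R$, with Jacobian $\partial_\xi X>0$. Changing variables in the weak formulation, we see that $\partial_tp+\partial_x[ap]=h$ with datum $p_0$ is equivalent to
\[
\partial_tP=H\ \text{ with datum }p_0,\qquad\text{where }P:=p(t,X)\,\partial_\xi X,\quad H:=h(t,X)\,\partial_\xi X.
\]
Hence $P(\cdot,\xi)$ is absolutely continuous for a.e.\ $\xi$, and $\partial_t|P|=(\sign P)H$ with datum $|p_0|$. Changing variables back gives $\partial_t|p|+\partial_x[a|p|]=sh$ with datum $|p_0|$. Together with \eqref{e:sign}, this proves \eqref{e:sub}.
\end{proof}

\section{Proof of Theorem~\ref{t:tv}}\label{s:tv}
\noindent{\sc Step 1:} we show that Lemma~\ref{l:kato} applies to $p:=\partial_xw_\ee$ and $a:=V(w_\ee)$. By \eqref{e:eta} and \eqref{e:convex}, on $]-\infty,0[$ the kernel $\eta_\ee$ is the primitive of a non-negative, non-decreasing, summable function $\eta_\ee'$. Thus, for bounded $g$,
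\[
\partial_x(g\ast\eta_\ee)(x)=\int_x^{+\infty}\eta_\ee'(x-z)g(z)\,dz-\eta_\ee(0^-)g(x).
\]
Taking $g=u_\ee$ and $g=au_\ee$ and using \eqref{e:w}, we find
\begin{equation}\label{e:material}
\partial_tw_\ee+ap=\int_x^{+\infty}\eta_\ee'(x-z)\,u_\ee(z)\,[a(x)-a(z)]\,dz\qquad\text{a.e.}
\end{equation}
The difference quotients of $V$ on $[0,1]$ lie in $[-L,0]$, so $\partial_xa=-bp$ a.e.\ for a Borel function $b$ with values in $[0,L]$. Define
\[
K(x,y):=\int_y^{+\infty}\eta_\ee'(x-z)\,b(y)u_\ee(z)\,dz.
\]
The difference $L\eta_\ee(x-y)-K(x,y)$ is the same integral with $L-b(y)u_\ee(z)\ge0$ in place of $b(y)u_\ee(z)\ge0$. Since $\eta'_\ee$ is non-negative and non-decreasing, \eqref{e:K} holds. We insert $a(x)-a(z)=\int_x^zb(y)p(y)\,dy$ in \eqref{e:material}, and Fubini's theorem gives $\partial_tw_\ee+ap=\K p$. The distributional $x$-derivative of this identity is \eqref{e:lin}, with $p_0=\partial_xw_\ee(0,\cdot)$.

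\smallskip
\noindent{\sc Step 2:} we integrate \eqref{e:sub}. The flux $F:=a|p|-\K|p|$ satisfies $|F|\le M|p|+L\,|p|\ast\eta_\ee$, and in particular it is bounded. By \eqref{e:int}, for a.e.\ $t$ and all $\theta=1/n$, $n\ge1$,
\[
\int_\R\chi_\theta\,|p(t,\cdot)|\,dx\le\TV w_\ee(0,\cdot)+\theta\int_0^t\!\!\int_\R\chi_\theta|F|\,dx\,d\tau.
\]
The last term is at most $2t\|F\|_{L^\infty}$. Letting $\theta\to0^+$ shows that $p$, and hence $F$, is summable on every strip $[0,T]\times\R$. But then the last term tends to $0$ with $\theta$, and $\TV w_\ee(t,\cdot)\le\TV w_\ee(0,\cdot)$ for a.e.\ $t$. This extends to every $t$ because $w_\ee$ is continuous and the total variation is lower semicontinuous. The second inequality in \eqref{e:tv} holds because $\eta_\ee$ is a probability density. \qed

\section{Proof of Theorem~\ref{t:entropy}}\label{s:entropy}
\noindent{\sc Step 1:} we apply Lemma~\ref{l:kato} to $p:=w_\ee-c$ and $a:=V(c)$, for a fixed $c\in[0,1]$. Write $V(c)-V(w_\ee)=bp$ with $0\le b\le L$, and set $K(x,y):=\eta_\ee(x-y)\,b(y)u_\ee(y)$. Condition \eqref{e:K} follows from \eqref{e:eta}. Moreover,
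\[
ap-\K p=V(c)(w_\ee-c)-\big(u_\ee[V(c)-V(w_\ee)]\big)\ast\eta_\ee=(u_\ee V(w_\ee))\ast\eta_\ee-cV(c),
\]
so \eqref{e:lin} is just \eqref{e:w}. The lemma gives, with datum $|u_0\ast\eta_\ee-c|$,
\begin{equation}\label{e:ent}
\partial_t|w_\ee-c|+\partial_xQ_\ee^c\le0,\qquad Q_\ee^c:=V(c)|w_\ee-c|-\big(u_\ee|V(w_\ee)-V(c)|\big)\ast\eta_\ee.
\end{equation}

\noindent{\sc Step 2:} we pass to the limit. By moving the convolution onto a summable test function, one sees that
\begin{equation}\label{e:weak}
g_\ee\ast\eta_\ee-g_\ee\weaks0\quad\text{for every bounded family }\{g_\ee\}\subseteq L^\infty(\R_+\times\R).
\end{equation}
In particular $u_{\ee_k}\weaks u$. As $w_{\ee_k}$ converges strongly, $u_{\ee_k}|V(w_{\ee_k})-V(c)|\weaks u|V(u)-V(c)|$. By \eqref{e:weak} and \eqref{e:q}, it follows that $Q^c_{\ee_k}\weaks q(u,c)$. Since $u_0\ast\eta_\ee\to u_0$ in $L^1_{\mathrm{loc}}(\R)$, the limit of \eqref{e:ent} is \eqref{e:kruzkov}. \qed

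\section{Proof of Theorem~\ref{t:conv}}\label{s:conv}
\subsection{A weighted error estimate}
Let $u$ be the entropy admissible solution of \eqref{e:cl}. We fix $\ee,\theta,\delta>0$, set
\[
m:=\int_\R\eta(\xi)\min\big\{\ee|\xi|\TV u_0,\ 2/\theta\big\}\,d\xi,
\]
and prove that for every $t\ge0$
\begin{equation}\label{e:main}
\int_\R\chi_\theta\,|w_\ee(t,\cdot)-u(t,\cdot)|\,dx\le e^{\theta Mt}\Big[2\delta\TV u_0+m+(\theta+\delta^{-1})Lmt\Big].
\end{equation}

\noindent{\sc Step 1:} we compare $Q^c_\ee$ with Kru\v{z}kov's flux. For $g:\R\to[0,1]$ put
\[
E[g](x):=\int_\R\eta(\xi)\,|g(x-\ee\xi)-g(x)|\,d\xi.
\]
Since $\|g(\cdot-z)-g\|_{L^1}\le|z|\TV g$ and $\int_\R\chi_\theta=2/\theta$,
\begin{equation}\label{e:E}
\int_\R\chi_\theta\,E[g]\,dx\le m\qquad\text{whenever }\TV g\le\TV u_0.
\end{equation}
This applies to $g=u_0$ and, by Theorem~\ref{t:tv}, to $g=w_\ee(t,\cdot)$. By \eqref{e:q} and the definition of $w_\ee$,
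\[
[Q^c_\ee-q(w_\ee,c)](x)=\int_\R\eta_\ee(x-y)\,u_\ee(y)\Big[|V(w_\ee(x))-V(c)|-|V(w_\ee(y))-V(c)|\Big]dy.
\]
Therefore
\begin{equation}\label{e:flux}
|Q_\ee^c-q(w_\ee,c)|\le L\,E[w_\ee]\qquad\text{for every }c\in[0,1].
\end{equation}

\noindent{\sc Step 2:} we double the space variable. Set
\[
\Phi(x,y):=\chi_\theta(x)\,\frac{e^{-|x-y|/\delta}}{2\delta},\qquad J(t):=\iint_{\R^2}\Phi(x,y)\,|w_\ee(t,x)-u(t,y)|\,dx\,dy.
\]
The function $J$ is continuous, and
\begin{equation}\label{e:Phi}
\int_\R\Phi\,dy=\chi_\theta,\qquad|\partial_x\Phi|\le(\theta+\delta^{-1})\Phi,\qquad|\partial_x\Phi+\partial_y\Phi|\le\theta\Phi.
\end{equation}
We use \eqref{e:int} twice on a time interval $[t,t']$. First we apply it to \eqref{e:ent} with $c=u(t',y)$ and $\varphi=\Phi(\cdot,y)$, and integrate in $y$. Then we apply it to \eqref{e:kruzkov} with $c=w_\ee(t,x)$ and $\varphi=\Phi(x,\cdot)$, and integrate in $x$. In the sum the terms containing $|w_\ee(t,x)-u(t',y)|$ cancel. By \eqref{e:E}, \eqref{e:flux} and \eqref{e:Phi} we are left with
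\begin{align*}
J(t')-J(t)\le{}&\int_t^{t'}\!\!\iint_{\R^2}\Big[\partial_x\Phi\;q\big(w_\ee(\tau,x),u(t',y)\big)+\partial_y\Phi\;q\big(w_\ee(t,x),u(\tau,y)\big)\Big]dx\,dy\,d\tau\\
&+(t'-t)(\theta+\delta^{-1})Lm.
\end{align*}
We divide by $t'-t$ and let $t'\downarrow t$. Recall that $q$ is Lipschitz continuous, $\nabla\Phi$ is summable, and $w_\ee,u$ are bounded and belong to $C^0(\R_+,L^1_{\mathrm{loc}}(\R))$. In the limit, both values of $q$ may therefore be replaced by $q(w_\ee(t,x),u(t,y))$. By \eqref{e:q} and \eqref{e:Phi},
\[
\limsup_{t'\downarrow t}\frac{J(t')-J(t)}{t'-t}\le\theta MJ(t)+(\theta+\delta^{-1})Lm\qquad\text{for every }t\ge0.
\]
Gr\"onwall's lemma yields $J(t)\le e^{\theta Mt}[J(0)+(\theta+\delta^{-1})Lmt]$.

\smallskip
\noindent{\sc Step 3:} we return to one space variable. Since $\TV u(t,\cdot)\le\TV u_0$,
\[
\Big|J(t)-\int_\R\chi_\theta\,|w_\ee(t,\cdot)-u(t,\cdot)|\,dx\Big|\le\int_\R\frac{e^{-|z|/\delta}}{2\delta}\,\|u(t,\cdot-z)-u(t,\cdot)\|_{L^1}\,dz\le\delta\TV u_0.
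\]
At $t=0$ we have $|w_\ee(0,\cdot)-u_0|\le E[u_0]$, so $J(0)\le m+\delta\TV u_0$ by \eqref{e:E}. Combining these bounds with {\sc Step 2} proves \eqref{e:main}.

\subsection{Proof of the convergence \eqref{e:conv} and of the rate \eqref{e:rate}}
Take $\theta=1$. By dominated convergence, $m\to0$ as $\ee\to0^+$. Letting first $\ee\to0^+$ and then $\delta\to0^+$ in \eqref{e:main}, we obtain $w_\ee(t,\cdot)\to u(t,\cdot)$ in $L^1_{\mathrm{loc}}(\R)$, uniformly on bounded time intervals. By \eqref{e:weak} we also have $u_\ee\weaks u$, and \eqref{e:conv} follows.

If $C_\eta$ is finite, then $m\le C_\eta\,\ee\TV u_0$ for every $\theta$. Letting $\theta\to0^+$ in \eqref{e:main} gives, by monotone convergence,
\[
\|w_\ee(t,\cdot)-u(t,\cdot)\|_{L^1(\R)}\le\Big[2\delta+C_\eta\,\ee+\frac{LC_\eta\,\ee t}{\delta}\Big]\TV u_0.
\]
Taking the infimum over $\delta>0$ yields \eqref{e:rate}. \qed

\begin{thebibliography}{99}
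\bibitem{BG} S.~Blandin and P.~Goatin. Well-posedness of a conservation law with non-local flux arising in traffic flow modeling. \emph{Numer. Math.} 132 (2016), 217--241.

\bibitem{BP} F.~Bouchut and B.~Perthame. Kru\v{z}kov's estimates for scalar conservation laws revisited. \emph{Trans. Amer. Math. Soc.} 350 (1998), 2847--2870.

\bibitem{Bressan} A.~Bressan. \emph{Hyperbolic systems of conservation laws. The one-dimensional Cauchy problem}. Oxford University Press, 2000.

\bibitem{BS1} A.~Bressan and W.~Shen. On traffic flow with nonlocal flux: a relaxation representation. \emph{Arch. Ration. Mech. Anal.} 237 (2020), 1213--1236.

\bibitem{BS2} A.~Bressan and W.~Shen. Entropy admissibility of the limit solution for a nonlocal model of traffic flow. \emph{Commun. Math. Sci.} 19 (2021), 1447--1450.

\bibitem{CCDKP} G.~M. Coclite, J.-M. Coron, N.~De Nitti, A.~Keimer and L.~Pflug. A general result on the approximation of local conservation laws by nonlocal conservation laws: the singular limit problem for exponential kernels. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 40 (2023), 1205--1223.

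\bibitem{CDH} G.~M. Coclite, N.~De Nitti and K.~Huang. Singular limit for a class of nonlocal conservation laws via compensated compactness. arXiv:2511.15631.

\bibitem{CDKP} G.~M. Coclite, N.~De Nitti, A.~Keimer and L.~Pflug. On existence and uniqueness of weak solutions to nonlocal conservation laws with BV kernels. \emph{Z. Angew. Math. Phys.} 73 (2022), Paper No.~241.

\bibitem{CKR} G.~M. Coclite, K.~H. Karlsen and N.~H. Risebro. A nonlocal Lagrangian traffic flow model and the zero-filter limit. arXiv:2302.03889.

\bibitem{CCMS21} M.~Colombo, G.~Crippa, E.~Marconi and L.~V. Spinolo. Local limit of nonlocal traffic models: convergence results and total variation blow-up. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 38 (2021), 1653--1666.

\bibitem{CCMS} M.~Colombo, G.~Crippa, E.~Marconi and L.~V. Spinolo. Nonlocal traffic models with general kernels: singular limit, entropy admissibility, and convergence rate. \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2206.03949.

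\bibitem{CCMS23} M.~Colombo, G.~Crippa, E.~Marconi and L.~V. Spinolo. An overview on the local limit of non-local conservation laws, and a new proof of a compactness estimate. \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (2023), doi:10.5802/jedp.681; arXiv:2311.14528.

\bibitem{CCS} M.~Colombo, G.~Crippa and L.~V. Spinolo. On the singular local limit for conservation laws with nonlocal fluxes. \emph{Arch. Ration. Mech. Anal.} 233 (2019), 1131--1167.

\bibitem{DH} N.~De Nitti and K.~Huang. Asymptotically compatible entropy-consistent discretization for a class of nonlocal conservation laws. arXiv:2510.00221.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Kato} T.~Kato. Schr\"odinger operators with singular potentials. \emph{Israel J. Math.} 13 (1972), 135--148.

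\bibitem{KP17} A.~Keimer and L.~Pflug. Existence, uniqueness and regularity results on nonlocal balance laws. \emph{J. Differential Equations} 263 (2017), 4023--4069.

\bibitem{KP19} A.~Keimer and L.~Pflug. On approximation of local conservation laws by nonlocal conservation laws. \emph{J. Math. Anal. Appl.} 475 (2019), 1927--1955.

\bibitem{KP26} A.~Keimer and L.~Pflug. Nonlocal approximation principle for entropy solutions of scalar conservation laws. arXiv:2605.00635.

\bibitem{Kruzkov} S.~N. Kru\v{z}kov. First order quasilinear equations with several independent variables. \emph{Mat. Sb. (N.S.)} 81(123) (1970), 228--255.

\bibitem{Kuznetsov} N.~N. Kuznetsov. Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation. \emph{USSR Comput. Math. Math. Phys.} 16 (1976), no.~6, 105--119.
\end{thebibliography}
\end{document}
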